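\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\title[Logarithmic Sobolev inequalities on crossed products]{Logarithmic Sobolev inequalities on crossed products by arbitrary discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a discrete group with a conditionally negative length $\psi$ act on a finite von Neumann algebra with a Markov generator $B$, and let $C_\psi$ and $C_B$ be their logarithmic Sobolev constants. We prove that the constant of the crossed product lies between $\max\{C_B,C_\psi\}$ and $\max\{C_B,\frac{3\log2}{2}C_\psi\}$. A finite group acting on a matrix algebra shows that the factor $\frac{3\log 2}2=1.039\ldots$ cannot be replaced by $1$. It can be replaced by $1$ for a class containing the word lengths of all Coxeter groups and all graph products of cyclic groups. This determines the optimal constant of their crossed products, including those with generators of order three.
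\end{abstract}
\maketitle

\section{Introduction}
The theory of hypercontractive semigroups goes back to Bonami~\cite{Bo} and Nelson~\cite{Ne}, and its link with entropy is due to Gross~\cite{G1,G2}. By a \emph{tracial algebra} we mean a von Neumann algebra with a faithful normal tracial state $\tau$. For a nonnegative self-adjoint operator $T$ on its $L_2$ space, let $C_T$ be the least constant in the logarithmic Sobolev inequality (LSI)
\[
\Ent(x^2)\le C_T\,\cE_T(x),\qquad x\in\Dom(T^{1/2})_+,
\]
where $\Ent(h)=\tau(h\log h)-\tau(h)\log\tau(h)$ and $\cE_T(x)=\norm{T^{1/2}x}_2^2$. If $T$ is a symmetric completely Markov generator, Gross' theorem gives
\begin{equation}\label{eq:gross}
\norm{e^{-tT}}_{L_p\to L_q}\le1\quad\text{for}\quad t\ge\frac{C_T}4\log\frac{q-1}{p-1},\qquad1<p\le q<\infty.
\end{equation}

Group algebras are a basic source of examples~\cite{JPPP}. A \emph{length} on a discrete group $G$ is a function $\psi\ge0$ with $\psi(e)=0$ and $\psi(g^{-1})=\psi(g)$. We write $C_\psi$ for the constant of the multiplier $\lambda_g\mapsto\psi(g)\lambda_g$ on $\mathcal L(G)$, which is a Markov generator when $\psi$ is conditionally negative. For the word length, $C_\psi=2$ on $\mathbb Z_2$~\cite{Bo,G1}, on $\mathbb Z$~\cite{We}, on $\mathbb Z_n$ with $n\ge4$~\cite{Y1,XZ1}, on free products of copies of $\mathbb Z_2$~\cite{JPPPR}, and on free groups~\cite{XZ2}. On $\mathbb Z_3$ the constant is $3\log2$~\cite{DS}.

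We study how these constants behave in crossed products. Throughout, $\cN$ is a tracial algebra and $B$ is a symmetric completely Markov generator on $\cN$ with $C_B<\infty$. Let $\vartheta$ be a trace-preserving action of $G$ on $\cN$, and let $\sigma$ be a normalized scalar $2$-cocycle. On $\cN\rtimes_{\vartheta,\sigma}G$, with implementing unitaries $u_g$, set
\[
\widehat B(u_ga)=u_gBa,\qquad\sN(u_ga)=\psi(g)u_ga,\qquad A=\widehat B+\sN.
\]
The operator $A$ is a Markov generator if $\psi$ is conditionally negative and $\vartheta$ commutes with $B$. Our upper bounds for $C_A$ do not use this commutation.

Yao~\cite[Theorem~1.1 and Corollary~1.2]{Y2} proved that $C_A=\max\{C_B,2\}$ for the word length on $\mathbb Z^d$ and on $\mathbb Z_n$, $n\ne3$. This raises the question whether, for $\sigma=1$,
\begin{equation}\label{eq:exact}
C_A=\max\{C_B,C_\psi\}
\end{equation}
holds for every group and every conditionally negative length. Our first theorem shows that \eqref{eq:exact} is always correct to within four percent, with no loss on $C_B$.

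\begin{theorem}[LSI on arbitrary crossed products]\label{thm:all}
Let $G$ be any discrete group, and let $\psi$ be a conditionally negative length with $C_\psi<\infty$. For all $\vartheta$ and $\sigma$,
\[
\Ent(x^2)\le C_B\,\cE_{\widehat B}(x)+\frac{3\log2}2\,C_\psi\,\cE_\sN(x),\qquad x\in\Dom(A^{1/2})_+.
\]
In particular, if $\sigma=1$, then $\max\{C_B,C_\psi\}\le C_A\le\max\{C_B,1.04\,C_\psi\}$.
\end{theorem}

Some loss is unavoidable, so the answer to the question is negative.

\begin{theorem}[Failure of the exact formula]\label{thm:fail}
There are a finite group $G$, a subadditive conditionally negative length $\psi$, a generator $B$ on $M_d(\mathbb C)$, and an action commuting with $B$, such that on the untwisted crossed product
\[
C_A>\max\{C_B,C_\psi\}.
\]
Moreover, the multiplier $\psi$ has LSI constant strictly larger than $C_\psi$ on a twisted group algebra of $G$.
\end{theorem}

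We next describe a class on which \eqref{eq:exact} does hold. Take a nonempty simplicial graph, possibly infinite, with a nontrivial group $G_v$ at each vertex and an integer $m(u,v)\ge2$ on each edge. A label $m(u,v)>2$ is allowed only if $G_u=\{e,s_u\}$ and $G_v=\{e,s_v\}$. The associated \emph{periagroup}~\cite{Ge} is the free product of the $G_v$ modulo the relations $[G_u,G_v]=e$ for edges with label $2$ and $(s_us_v)^{m(u,v)}=e$ for the other edges. Given subadditive lengths $\psi_v$ on $G_v$, with $\psi_v(s_v)=1$ when $|G_v|=2$, put
\begin{equation}\label{eq:length}
\psi(g)=\inf\Bigl\{\sum_i\psi_{v_i}(g_i):g=g_1\cdots g_k,\ g_i\in G_{v_i}\Bigr\}.
\end{equation}
The \emph{discrete length} on a group is $\one_{\{g\ne e\}}$. Let $\Lambda_2=2$, and let $\Lambda_n=\frac n{n-2}\log(n-1)$ for $n\ge3$.

\begin{theorem}[Sharp LSI on crossed products]\label{thm:sharp}
Let $G$ be a periagroup with the length \eqref{eq:length}. Suppose that each vertex group is either cyclic of order other than three with its word length, so that $C_{\psi_v}=2$, or finite with the discrete length, so that $C_{\psi_v}=\Lambda_{|G_v|}$. Then $C_\psi=\sup_vC_{\psi_v}$. If this number is finite, then for all $\vartheta$ and $\sigma$,
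\[
\Ent(x^2)\le C_B\,\cE_{\widehat B}(x)+C_\psi\,\cE_\sN(x),\qquad x\in\Dom(A^{1/2})_+,
\]
and \eqref{eq:exact} holds when $\sigma=1$.
\end{theorem}

Periagroups of cyclic groups are called \emph{Dyer groups}. They include free groups, right-angled Artin groups, graph products of cyclic groups, and Coxeter groups. Since the word length of $\mathbb Z_3$ is discrete, Theorem~\ref{thm:sharp} covers all of them.

\begin{corollary}\label{cor:dyer}
Let $G$ be a Dyer group with its standard word length. For all $\vartheta$ and $\sigma$, one has $C_A=\max\{C_B,3\log2\}$ if some standard generator has order three, and $C_A=\max\{C_B,2\}$ otherwise.
\end{corollary}

This contains the results of~\cite{Y2} quoted above. A twisted group algebra of $\mathbb Z_3^2$ also gives the constant $3\log2$ for the Weyl word-length generator on $M_3(\mathbb C)$, the dimension excluded there. We do not determine the best universal factor in Theorem~\ref{thm:all}, which lies in $(1,\frac32\log2]$. We also do not know whether \eqref{eq:exact} holds for all conditionally negative lengths on abelian groups.

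Our upper bounds compare the entropy of a Fourier polynomial with the entropies of its coefficients. Yao~\cite{Y2} proved such a comparison for positive polynomials over cyclic groups. We need it without positivity, because it can then be iterated along subgroups. On $\mathbb Z_2^n$ that stronger form is the derivative of the matrix inequality of Ball, Carlen and Lieb~\cite{BCL} and Ben-Aroya, Regev and de Wolf~\cite{BRW}; see~\cite{AD} for larger alphabets.

Theorem~\ref{thm:all} uses a coefficientwise majorization, as in the even-exponent estimates of~\cite{JPPP}, together with tensor powers. The same numerical factor occurs in the approximate tensorization theorem of Dong, Gao, Ou, Yao and Zhou~\cite{DGOYZ} for a class of matrix semigroups. Our argument for Coxeter groups is in the spirit of the central limit method of~\cite{Bi,JPPPR}. For the vertex groups we adapt the semigroup interpolation and the resolvent vectors of~\cite{Y2}. The pieces are assembled by Lazard elimination; compare~\cite{DK} and~\cite[Proposition~5.1]{Ge}.

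Section~\ref{sec:prelim} collects standard facts and introduces the coefficient inequality. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:fail} derives Theorem~\ref{thm:fail} from an estimate on a dihedral group, which is proved last.

\section{Preliminaries}\label{sec:prelim}
\subsection{Entropy, quadratic forms, and convexity}
For noncommutative $L_p$ spaces and their interpolation, see~\cite{PX}. Inner products are $\inner{x,y}=\tau(x^*y)$. Put $\Phi(a)=\Ent(|a|^2)$. This functional is homogeneous of degree two and lower semicontinuous on $L_2$. It is unchanged by taking adjoints or multiplying by unitaries. For bounded $a$,
\begin{equation}\label{eq:der}
\frac d{dq}\norm a_q^2\Big|_{q=2}=\frac12\Phi(a).
\end{equation}
A symmetric completely Markov generator $T$ satisfies
\begin{equation}\label{eq:mod}
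\cE_T(|a|)+\cE_T(|a^*|)\le2\cE_T(a),\qquad\text{hence}\qquad\Phi(a)\le C_T\cE_T(a),
\end{equation}
for every $a\in\Dom(T^{1/2})$; see~\cite[Section~2.2]{Y2}.

Let $L_X$ and $R_Y$ denote left and right multiplication on $L_2$, and let $f^{[1]}$ be the divided difference of a locally Lipschitz function $f$. For bounded self-adjoint $X,Y$, the joint spectral calculus gives
\begin{equation}\label{eq:dd}
f(X)Z-Zf(Y)=f^{[1]}(L_X,R_Y)(XZ-ZY).
\end{equation}
In particular, $\norm{f(X)-f(Y)}_2\le\norm{X-Y}_2$ if $f$ is $1$-Lipschitz.

We use two further known inequalities. If $\gamma$ is a uniform random sign and $p\ge2$, then~\cite{BCL,RX}
\begin{equation}\label{eq:bcl}
\norm{a\otimes1+b\otimes\gamma}_p^2\le\norm a_p^2+(p-1)\norm b_p^2.
\end{equation}
On the uniform $n$-point space, and on the two-point space with masses $1/n$ and $1-1/n$,
\begin{equation}\label{eq:ds}
\Ent(f^2)\le\Lambda_n\operatorname{Var}(f).
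\end{equation}
The constant $\Lambda_n$ is optimal on both spaces~\cite[Appendix]{DS}.

\subsection{The coefficient inequality}
For a length $\psi$ on $G$, let $K_\psi$ be the least $K$ such that
\begin{equation}\label{eq:coef}
\Phi\Bigl(\sum_ga_g\otimes\lambda_g\Bigr)\le\sum_g\Phi(a_g)+K\sum_g\psi(g)\norm{a_g}_2^2
\end{equation}
for every finitely supported family $(a_g)$ in every tracial algebra. Call a finitely supported family $(x_g)_{g\in G}$ \emph{graded} if $\tau(x_{g_1}^*x_{h_1}\cdots x_{g_m}^*x_{h_m})=0$ whenever $g_1^{-1}h_1\cdots g_m^{-1}h_m\ne e$.

\begin{lemma}\label{lem:transfer}
If $(x_g)$ is graded, then $|\sum x_g|$ and $|\sum x_g\otimes\lambda_g|$ have the same distribution. Consequently, if $K_\psi<\infty$, then on every twisted crossed product
\[
\Phi(x)\le C_B\,\cE_{\widehat B}(x)+K_\psi\,\cE_\sN(x),\qquad x\in\Dom(A^{1/2}).
\]
Moreover, $C_\psi\le K_\psi$ and $C_B\le C_A$. If $\sigma=1$, then also $C_\psi\le C_A$.
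\end{lemma}
\begin{proof}
The squares of the two moduli are bounded and have the same moments. The family $(u_ga_g)$ is graded, so $\Phi(\sum u_ga_g)$ is at most the right side of \eqref{eq:coef} for finite sums with bounded coefficients. For general $x\in L_2$, restrict to a finite set of indices and replace $a_g$ by $a_g\one_{[0,k]}(|a_g|)$. Let $k\to\infty$, then enlarge the finite set, using lower semicontinuity on the left. Now apply \eqref{eq:mod} to each $a_g$. The last assertions follow by taking $\cN=\mathbb C$, and by restricting to $\cN$ and to $\mathcal L(G)$.
\end{proof}

\section{Crossed products by arbitrary groups}\label{sec:all}
By Lemma~\ref{lem:transfer}, Theorem~\ref{thm:all} follows from the next proposition.

\begin{proposition}\label{prop:all}
If $\psi$ is a conditionally negative length, then $K_\psi\le\frac{3\log2}2C_\psi$.
\end{proposition}
\begin{proof}
Assume $C_\psi<\infty$, and put $t=\frac14C_\psi\log2$ and $P=e^{-t\sN}$. By \eqref{eq:gross}, $P$ is a contraction from $L_2(\mathcal L(G))$ to $L_3(\mathcal L(G))$. H\"older's inequality for the trace of a product of three elements gives
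\[
\sum_{g,h}e^{-t(\psi(gh^{-1})+\psi(g)+\psi(h))}\alpha(gh^{-1})\beta(g)\gamma(h)\le\norm\alpha_{\ell_2}\norm\beta_{\ell_2}\norm\gamma_{\ell_2}
\]
for nonnegative $\alpha,\beta,\gamma$. Summing over one coordinate at a time, we obtain the same inequality on $G^n$ with the length $\psi(\mathbf g)=\sum_i\psi(g_i)$. We keep the letters $\sN$ and $P$ for the corresponding multipliers with operator coefficients.

If $w=\sum w_{\mathbf g}\otimes\lambda_{\mathbf g}$, the coefficient of $ww^*$ at $\mathbf k$ has $L_2$ norm at most $\sum_{\mathbf g\mathbf h^{-1}=\mathbf k}\norm{w_{\mathbf g}}_4\norm{w_{\mathbf h}}_4$. By duality,
\begin{equation}\label{eq:ww}
\norm{P(ww^*)}_2\le\sum_{\mathbf g}e^{2t\psi(\mathbf g)}\norm{w_{\mathbf g}}_4^2.
\end{equation}

Fix a finite sum $x=\sum a_g\otimes\lambda_g$ with $\norm x_2=1$, and put $H=\sum\Phi(a_g)$ and $E=\cE_\sN(x)$. Replacing $x$ by $x^*$ changes none of $\Phi(x)$, $H$, $E$. By \eqref{eq:mod} we may therefore assume $\cE_\sN(|x^*|)\le E$. Fix $\eps>0$ and write $X=x^{\otimes n}=\sum a_{\mathbf g}\otimes\lambda_{\mathbf g}$. Define $w$ by
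\[
w_{\mathbf g}=a_{\mathbf g}\,\one\bigl\{|a_{\mathbf g}|^2\le e^{n(H+\eps)}\norm{a_{\mathbf g}}_2^2\bigr\}\quad\text{if }\psi(\mathbf g)\le n(E+\eps),
\]
and $w_{\mathbf g}=0$ otherwise. Consider the probability measure on pairs $(g,s)$ that gives $\{g\}\times\Omega$ the mass $\tau\bigl(|a_g|^2\one_\Omega(|a_g|^2/\norm{a_g}_2^2)\bigr)$. Under it, $\log s$ has mean $H$ and $\psi(g)$ has mean $E$. The number $\norm{X-w}_2^2$ is the probability that one of the two empirical means of $n$ independent samples exceeds its expectation by more than $\eps$. Hence $\norm{X-w}_2\to0$. Since $\norm{w_{\mathbf g}}_4^2\le\norm{w_{\mathbf g}}_\infty\norm{w_{\mathbf g}}_2$, inequality \eqref{eq:ww} yields
\begin{equation}\label{eq:upper}
\norm{P(ww^*)}_2\le e^{n(H+\eps)/2+2tn(E+\eps)}.
\end{equation}

For a lower bound, let $\kappa=e^{n(\Phi(x)-\eps)/2}$ and $y=(|w^*|-\kappa)_+$. Apply \eqref{eq:dd} to the function $(|s|-\kappa)_+$ and to the self-adjoint $2\times2$ dilations of $w$ and $X$. This gives
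\[
\norm{y-|X^*|}_2\le\sqrt2\,\norm{w-X}_2+\norm{\min(|X^*|,\kappa)}_2.
\]
The square of the last term is the expectation of $\min(1,\kappa^2/s)$, where $s$ has the distribution of $XX^*$ in the state $\tau(XX^*\,\cdot\,)$. By the law of large numbers, $n^{-1}\log s\to\Phi(x)$ in probability. Thus $\norm{y-|X^*|}_2\to0$.

Let $Q$ be the spectral projection of $\sN$ for $[0,n(E+\eps)]$. As $|X^*|=|x^*|^{\otimes n}$, the law of large numbers also gives $\norm{Q|X^*|}_2\to1$, so $\norm{Qy}_2\to1$. Finally, $ww^*\ge\kappa y\ge0$ and $P$ preserves positivity. Therefore
\[
\norm{P(ww^*)}_2\ge\kappa\norm{Py}_2\ge\kappa e^{-tn(E+\eps)}\norm{Qy}_2.
\]
Compare this with \eqref{eq:upper}, and let $n\to\infty$ and then $\eps\to0$. We obtain $\Phi(x)\le H+6tE$.
\end{proof}

\section{Crossed products with the sharp constant}\label{sec:sharp}
We bound $K_\psi$ for Coxeter groups, cyclic groups and finite groups, and then combine the three cases. Word lengths are written $|g|$.

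\subsection{Coxeter groups}
\begin{proposition}\label{prop:cox}
Let $W$ be a Coxeter group and $q\ge2$. Every finite sum $x=\sum a_g\otimes\lambda_g$ satisfies
\begin{equation}\label{eq:hyper}
\norm x_q^2\le\sum_g(q-1)^{|g|}\norm{a_g}_q^2.
\end{equation}
By \eqref{eq:der}, the word length therefore has $K_\psi\le2$.
\end{proposition}
\begin{proof}
We move the Fourier coefficients toward the identity in many small steps, each of which almost preserves the distribution of $|x|$.

Let $R$ be the set of reflections and $\Inv(g)=\{r\in R:|rg|<|g|\}$. Recall from~\cite[Chapter~1]{BB} that $\Inv(g)$ has $|g|$ elements and that $\Inv(gh)=\Inv(g)\mathbin{\triangle}g\Inv(h)g^{-1}$. Consequently $W$ acts on independent uniform signs $(\gamma_r)_{r\in R}$ by $g\cdot\gamma_r=\pm\gamma_{grg^{-1}}$, with the minus sign exactly when $grg^{-1}\in\Inv(g)$. In $\mathcal P=L_\infty(\{\pm1\}^R)\rtimes W$, put
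\[
\xi_r=\gamma_ru_r,\qquad\zeta_g=\sum_{r\in\Inv(g)}\xi_r.
\]
Then $\xi_r^*=-\xi_r$ and $\zeta_{gh}=\zeta_g+u_g\zeta_hu_g^*$. Also $\tau(\xi_ru_g)=0$ and $\tau(\xi_r\xi_{r'}u_g)=-\delta_{r,r'}\delta_{g,e}$.

Choose a finite set $F\ni e$ that contains the support of $x$ and contains $rg$ whenever $g\in F$ and $r\in\Inv(g)$. For small $\eps>0$ and $g\in F\cup F^{-1}$, let
\[
j(g)=\bigl(\sqrt{1-\eps^2|g|}+\eps\zeta_g\bigr)u_g.
\]
The cocycle identity gives $j(g)^*=j(g^{-1})$. Let $g=g_1\cdots g_m$, and let $z_i$ be the conjugate of $\zeta_{g_i}$ by $u_{g_1\cdots g_{i-1}}$. Then $\sum z_i=\zeta_g$ and $\tau(z_i^2)=-|g_i|$. Expanding to second order, we find
\begin{equation}\label{eq:moment}
\tau\bigl(j(g_1)\cdots j(g_m)\bigr)=\delta_{g,e}\Bigl(1+\frac{\eps^2}2\tau(\zeta_g^2)\Bigr)+O(\eps^3)=\delta_{g,e}+O(\eps^3),
\end{equation}
with a constant depending only on $F$ and $m$.

To a family $a=(a_g)_{g\in F}$ in a tracial algebra $\cN$, associate the family in $\cN\mathbin{\overline\otimes}\mathcal P$ given by
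\[
a_h'=\sqrt{1-\eps^2|h|}\,a_h\otimes u_h+\eps\sum_{r:\ rh\in F,\ |rh|>|h|}a_{rh}\otimes\gamma_ru_h,\qquad h\in F.
\]
It is graded, and $\sum a_h'=\sum a_g\otimes j(g)$. For $p\ge2$ and $c\ge p-1$, put $V_{p,c}(a)=\sum c^{|g|}\norm{a_g}_p^2$. Applying \eqref{eq:bcl} to one sign at a time gives
\[
\norm{a_h'}_p^2\le(1-\eps^2|h|)\norm{a_h}_p^2+(p-1)\eps^2\sum_{r:\ rh\in F,\ |rh|>|h|}\norm{a_{rh}}_p^2.
\]
Each $g$ occurs as $rh$ for exactly $|g|$ pairs $(r,h)$, and these have $|h|\le|g|-1$. Hence
\begin{equation}\label{eq:V}
V_{p,c}(a')\le V_{p,c}(a)-\eps^2\Bigl(1-\frac{p-1}c\Bigr)\sum_{g\ne e}\norm{a_g}_p^2.
\end{equation}

Iterate the construction to obtain families $a^{(k)}$, and set $x^{(k)}=\sum a_g^{(k)}\otimes\lambda_g$. For each $p$, inequality \eqref{eq:V} bounds $\norm{a_g^{(k)}}_p$ uniformly in $k$ and $\eps$. By Lemma~\ref{lem:transfer}, \eqref{eq:moment} and H\"older's inequality, each step changes $\tau(|x^{(k)}|^{2m})$ by $O(\eps^3)$, uniformly in $k$.

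Fix $c>q-1$. Summing \eqref{eq:V}, we find $k=k(\eps)\le\eps^{-5/2}$ with $\sum_{g\ne e}\norm{a_g^{(k)}}_q^2=O(\eps^{1/2})$. For this $k$,
\[
\norm{x^{(k)}}_q\le V_{q,c}(a)^{1/2}+O(\eps^{1/4}),\qquad\tau(|x^{(k)}|^{2m})=\tau(|x|^{2m})+O(\eps^{1/2})
\]
for each $m$. Since $x$ is bounded, the method of moments shows that $|x^{(k)}|^2$ converges to $|x|^2$ in distribution as $\eps\to0$. Thus $\norm x_q^2\le V_{q,c}(a)$. Let $c\downarrow q-1$.
\end{proof}

\subsection{Cyclic groups}
\begin{proposition}\label{prop:cyc}
Inequality \eqref{eq:hyper} holds for $2<q\le4$ on $\mathbb Z$ and on $\mathbb Z_n$, $n\ge4$. Hence their word lengths have $K_\psi\le2$.
\end{proposition}
\begin{proof}
The case of $\mathbb Z$ follows from that of $\mathbb Z_n$ by convergence of Riemann sums. Split $\mathbb Z_n$ into two arcs of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $\Sigma$ be the set of ordered pairs $(i,j)$ lying in different arcs. Exactly $2|k|$ of these pairs have $i-j=k$.

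\smallskip\noindent\textbf{Step 1: an $L_4$ estimate on arcs.}
Let $f=\sum_{i=1}^pw_i\otimes\lambda_i$ with $2p-1\le n$, and put $\beta_i=\norm{w_i}_4$. The integers $2,\dots,2p$ are distinct modulo $n$. H\"older's inequality, Cauchy--Schwarz and the bound $i+i'-1\le ii'$ give Carleman's estimate
\begin{equation}\label{eq:carleman}
\norm f_4^4\le\sum_m\Bigl(\sum_{i+i'=m}\beta_i\beta_{i'}\Bigr)^2\le\Bigl(\sum_ii\beta_i^2\Bigr)^2.
\end{equation}
The positions may equally be counted from the other end of the arc.

For $(i,j)\in\Sigma$, call the two arcs $I\ni i$ and $J\ni j$. Let $d_1\le d_2$ be the lengths of the paths through $J$ from $j$ to the two ends of $I$. Then $d_1+d_2=|J|+1\ge\max\{|I|,3\}$, so $d_2\ge2$. If $d_1<d_2$, let $s_{ij}$ be the position of $i$ in $I$ counted from the nearer end. If $d_1=d_2$, let $s_{ij}=(|I|+1)/2$, the average of the two positions. By \eqref{eq:carleman}, for each $j$,
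\begin{equation}\label{eq:arc}
\Bigl\|\sum_{i\in I}w_i\otimes\lambda_i\Bigr\|_4^2\le\sum_{i\in I}s_{ij}\norm{w_i}_4^2.
\end{equation}
With $d=|i-j|$, we claim that
\begin{equation}\label{eq:weights}
s_{ij}+s_{ji}\le2e^{d-1}.
\end{equation}
If $d_1=d_2$, then $d\ge d_2\ge2$ and $s_{ij}\le d+\frac12$. If $d_1<d_2$ and a geodesic from $j$ to $i$ enters $I$ at the nearer end, then $s_{ij}\le d$. In the remaining case $d\ge d_2$ and $s_{ij}\le d_1+d_2\le2d-1$. So $s_{ij}\le2d-1$ always, which proves \eqref{eq:weights} for $d\ne2$. If $d=2$, then $s_{ij}\le\frac52$ except in the last case, where $|J|=2$ and hence $s_{ji}\le2$. Thus $s_{ij}+s_{ji}\le5<2e$.

\smallskip\noindent\textbf{Step 2: the pairing with the generator.}
Assume $\norm x_q=1$, and put $y=x|x|^{q-2}$ and $\theta=2(q-2)/q\in(0,1]$. Represent $x$ and $y$ by circulant matrices $X=(a_{i-j})$ and $Y$ in $M_n(\cN)$, with the trace $\operatorname{Tr}\otimes\tau$. Let $P$ be the diagonal projection onto one arc, and let $V=[P,X]$. Then $V$ has entries $\pm a_{i-j}$ on $\Sigma$ and vanishes elsewhere, so $2\inner{\sN x,y}=\inner{V,[P,Y]}$.

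For $f(s)=s|s|^{q-2}$, Jensen's inequality gives
\[
f^{[1]}(s,t)=(q-1)\int_0^1|(1-v)s+vt|^{q-2}\,dv\le(q-1)\Bigl(\frac{|s|^{q/2}+|t|^{q/2}}2\Bigr)^\theta.
\]
Apply \eqref{eq:dd} to the self-adjoint dilation of $X$, with $Z=P\oplus P$. We get
\[
2\re\inner{\sN x,y}\le(q-1)\inner{V,T^\theta V},\qquad T=\tfrac12\bigl(L_{|X^*|^{q/2}}+R_{|X|^{q/2}}\bigr).
\]
Let $T_0$ be the compression of $T$ to the matrices supported on $\Sigma$. Operator concavity of $s^\theta$ gives $\inner{V,T^\theta V}\le\inner{V,T_0^\theta V}$.

For $w$ supported on $\Sigma$, put $f_j=\sum_iw_{ij}\otimes\lambda_i$. Since $\norm{|x^*|^{q/2}}_2=1$,
\[
\inner{w,|X^*|^{q/2}w}=\sum_j\tau\bigl(|x^*|^{q/2}f_jf_j^*\bigr)\le\sum_j\norm{f_j}_4^2.
\]
Right multiplication is estimated in the same way, using rows. By \eqref{eq:arc} and \eqref{eq:weights},
\[
\norm{T_0^{1/2}w}_2^2\le\sum_\Sigma e^{|i-j|-1}\norm{w_{ij}}_4^2.
\]
The imaginary powers of $T_0$, taken on its support, are contractions on $L_2$, and $\frac1q=\frac{1-\theta}2+\frac\theta4$. Stein's interpolation theorem for the family $T_0^{z/2}$ therefore gives
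\[
\inner{V,T_0^\theta V}\le\sum_\Sigma e^{\theta(|i-j|-1)}\norm{a_{i-j}}_q^2.
\]
Now $e^\theta\le q-1$, because $\log s\ge2\frac{s-1}{s+1}$ for $s\ge1$. By homogeneity, every $x\ne0$ satisfies
\begin{equation}\label{eq:pairing}
\norm x_q^{2-q}\re\inner{\sN x,x|x|^{q-2}}\le\sum_k|k|(q-1)^{|k|}\norm{a_k}_q^2.
\end{equation}

\smallskip\noindent\textbf{Step 3: integration.}
Applied to $x_t=e^{-t\sN}x$, inequality \eqref{eq:pairing} reads
\[
-\frac d{dt}\norm{x_t}_q^2\le\sum_k2|k|e^{-2t|k|}(q-1)^{|k|}\norm{a_k}_q^2.
\]
Since $x_t\to a_0\otimes1$, integration over $(0,\infty)$ proves \eqref{eq:hyper}.
\end{proof}

\subsection{Finite groups with the discrete length}
\begin{proposition}\label{prop:fin}
The discrete length on a group of order $n\ge2$ has $K_\psi=C_\psi=\Lambda_n$.
\end{proposition}
\begin{proof}
The element $\eta=(n-1)^{-1/2}\sum_{g\ne e}\lambda_g$ takes the values $\sqrt{n-1}$ and $-1/\sqrt{n-1}$ with masses $1/n$ and $1-1/n$. It satisfies $\eta^2=1+\kappa\eta$, where $\kappa=(n-2)/\sqrt{n-1}$. Restricting to functions of $\eta$ gives $C_\psi\ge\Lambda_n$.

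Let $x=\sum a_g\otimes\lambda_g$ with $\norm x_2=1$. Put $\beta_0=\norm{a_e}_2$ and $\beta_1=(1-\beta_0^2)^{1/2}$, and assume $\beta_1>0$. We must prove $\Phi(x)\le\sum\Phi(a_g)+\Lambda_n\beta_1^2$.

Interpolation between $q=2$ and $q=\infty$ gives $\norm x_q^2\le n^{1-2/q}\sum\norm{a_g}_q^2$. Hence $\Phi(x)\le\sum\Phi(a_g)+\log n$. Testing \eqref{eq:ds} on a point mass gives $\log n\le\Lambda_n(1-1/n)$, which settles the case $\beta_1^2\ge1-1/n$.

In the remaining case $y=\beta_0+\beta_1\eta$ is positive and invertible. By \eqref{eq:ds}, it suffices to show
\begin{equation}\label{eq:twopoint}
\Phi(x)\le\sum_g\Phi(a_g)+\Phi(y).
\end{equation}
For $s,t\ge0$ and $r>0$, define nonnegative functions by
\[
\frac{sy}{sy+r}=\omega_0(s,r)+\omega_1(s,r)\eta,\qquad m_{ij}(s,t)=\int_0^\infty\omega_i(s,r)\omega_j(t,r)\,dr.
\]
The $m_{ij}$ are homogeneous of degree one. Put $\mu_{ij}=m_{ij}(1,1)$. The identity $\int_0^\infty y^2(y+r)^{-2}dr=y$ gives
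\begin{equation}\label{eq:mu}
\mu_{00}+\mu_{11}=\beta_0,\qquad2\mu_{01}+\kappa\mu_{11}=\beta_1.
\end{equation}
For each $i,j$ there is $\rho\in[0,1]$ with $m_{ij}(s,t)\le\mu_{ij}(\rho s+(1-\rho)t)$. For $i=j$ this follows from Cauchy--Schwarz, with $\rho=\frac12$. For $m_{01}$, note that $\omega_0(s,r)=\tau(sy/(sy+r))$ is nonnegative, increasing and concave in $s$. The same is then true of $m_{01}(s,1)$, and its tangent at $s=1$ gives the bound. Hence, for positive $h,h'$ with $\norm h_2=\norm{h'}_2=1$,
\begin{equation}\label{eq:schur}
\Bigl\|\int_0^\infty\omega_i(h,r)\omega_j(h',r)\,dr\Bigr\|_2=\norm{m_{ij}(L_h,R_{h'})1}_2\le\mu_{ij}.
\end{equation}

Write the nonzero coefficients in polar form as $a_g=\norm{a_g}_2v_gh_g$. Put $\gamma_g=\norm{a_g}_2/\beta_1$ for $g\ne e$, and $\gamma_e=0$. Set
\[
w_r=v_e\omega_0(h_e,r)\otimes1+\sum_{g\ne e}\gamma_gv_g\omega_1(h_g,r)\otimes\lambda_g,\qquad M=\int_0^\infty w_rw_r^*\,dr.
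\]
By \eqref{eq:schur}, the coefficients of $M$ satisfy $\norm{M_e}_2\le\mu_{00}+\mu_{11}$ and
\[
\norm{M_k}_2\le\mu_{01}(\gamma_k+\gamma_{k^{-1}})+\mu_{11}\sum_{gh^{-1}=k}\gamma_g\gamma_h,\qquad k\ne e.
\]
The last sum has at most $n-2$ nonzero terms. Its squared $\ell_2$ norm over $k\ne e$ is thus at most $(n-2)(1-\sum\gamma_g^4)\le\kappa^2$. With \eqref{eq:mu}, this gives $\norm M_2^2\le\beta_0^2+\beta_1^2=1$.

Let $b=|x^*|$, so that $\tau(bM)\le1$. Completing a square gives
\[
\inner{x,(b+r)^{-1}x}\ge2\re\inner{x,w_r}-r\norm{w_r}_2^2-\tau(bw_rw_r^*).
\]
The resolvent formula for $\tau(b^2\log b)$ then yields
\[
\tfrac12\Phi(x)-1\le\int_0^\infty\Bigl(\frac1{1+r}-2\re\inner{x,w_r}+r\norm{w_r}_2^2\Bigr)dr=\tau\varphi_0(h_e)+\sum_{g\ne e}\gamma_g^2\,\tau\varphi_1(h_g),
\]
where
\[
\varphi_i(s)=\int_0^\infty\Bigl(\frac{\beta_i^2s^2}{1+r}-2\beta_is\,\omega_i(s,r)+r\omega_i(s,r)^2\Bigr)dr.
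\]
These integrals converge because $\omega_i(s,r)=\beta_is/r+O(r^{-2})$. Rescaling $r$ gives $\varphi_i(s)=s^2\varphi_i(1)+\beta_i^2s^2\log s$. Moreover,
\[
\varphi_0(1)+\varphi_1(1)=\tau\int_0^\infty\Bigl(\frac{y^2}{1+r}-\frac{2y^2}{y+r}+\frac{ry^2}{(y+r)^2}\Bigr)dr=\tfrac12\Phi(y)-1.
\]
Since $\norm{a_g}_2^2\,\tau(h_g^2\log h_g)=\frac12\Phi(a_g)$, we obtain \eqref{eq:twopoint}.
\end{proof}

\subsection{Elimination of vertex groups}
\begin{proposition}\label{prop:elim}
For every periagroup with the length \eqref{eq:length}, one has $K_\psi=\sup_vK_{\psi_v}$ and $C_\psi\ge\sup_vC_{\psi_v}$.
\end{proposition}
\begin{proof}
Each $G_v$ is a retract of $G$. If $|G_v|>2$, kill the other vertex groups. If $|G_v|=2$, send every $s_u$ to $s_v$ and kill the larger vertex groups. So $G_v$ embeds in $G$ with $\psi|_{G_v}=\psi_v$, which gives both lower bounds.

Let $K=\sup_vK_{\psi_v}$ be finite. For each $g$ in the support of $x=\sum a_g\otimes\lambda_g$, choose a word as in \eqref{eq:length}, and let $c_g=\sum_i\psi_{v_i}(g_i)$ be its cost. It suffices to prove
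\begin{equation}\label{eq:words}
\Phi(x)\le\sum_g\Phi(a_g)+K\sum_gc_g\norm{a_g}_2^2.
\end{equation}
We do this for all periagroups with vertex constants at most $K$ at once. The induction is on the total number of letters, in all chosen words, that belong to vertex groups of order greater than two.

Suppose there is no such letter. The support then lies in the subgroup generated by the $s_v$. Killing the larger vertex groups shows that this is the Coxeter group on these generators. Its word length satisfies $|g|\le c_g$, and $K\ge2$ unless it is trivial. So \eqref{eq:words} follows from Proposition~\ref{prop:cox}.

Otherwise, choose $v$ with $|G_v|>2$ that contributes a letter. Take copies of the graph with $v$ deleted, indexed by $h\in G_v$, and glue them along the subgraph induced on the neighbors of $v$. Let $G'$ be the resulting periagroup. The group $G_v$ acts on $G'$ by permuting the copies, and
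\[
G\cong G'\rtimes G_v.
\]
Indeed, send the copy of $G_u$ with index $h$ to $hG_uh^{-1}$. This is well defined because $G_v$ commutes with the groups at its neighbors. The inverse map sends $G_u$ to its copy with index $e$. Both maps respect the defining relations.

Moving the letters from $G_v$ to the right writes each $g$ as $g'h$, with $g'\in G'$ and $h\in G_v$. Copies of the other letters form a word for $g'$, of cost $c_g'$, and subadditivity gives $c_g'+\psi_v(h)\le c_g$. The elements $x_h=\sum_{g\in G'h}a_g\otimes\lambda_g$ form a family graded by $G_v$. By Lemma~\ref{lem:transfer},
\[
\Phi(x)\le\sum_h\Phi(x_h)+K\sum_h\psi_v(h)\norm{x_h}_2^2.
\]
Each $x_h(1\otimes\lambda_h^*)$ is a polynomial over $G'$ whose words contain fewer of the letters being counted. The induction hypothesis now gives \eqref{eq:words}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:dyer}]
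Propositions~\ref{prop:cox}--\ref{prop:fin} give $K_{\psi_v}=C_{\psi_v}$ at every vertex. Proposition~\ref{prop:elim} then gives $K_\psi=C_\psi=\sup_vC_{\psi_v}$, and Lemma~\ref{lem:transfer} proves the theorem. For the corollary, recall that a scalar cocycle on a cyclic group is a coboundary. The twisted crossed product thus contains each $\mathcal L(G_v)$ with its word-length generator, so $C_A\ge C_{\psi_v}$.
\end{proof}

\section{Failure of the exact formula}\label{sec:fail}
\subsection{The construction}
Let $\Gamma=\langle s,t\mid s^2=t^2=(st)^4=e\rangle$, whose Cayley graph is an $8$-cycle. Put
\[
(\phi_0,\dots,\phi_7)=(0,1,3,5,6,5,3,1),\qquad\phi(g)=\phi_{|g|}.
\]
The matrix $(\phi(g^{-1}h))$ is circulant along the cycle. Its eigenvalues on mean-zero vectors are $0$ and $-6\pm4\sqrt2<0$, so $\phi$ is conditionally negative.

Let $\cA_\pm$ be the $8$-dimensional algebra generated by self-adjoint unitaries $s,t$ with $(st)^4=\pm1$. Thus $\cA_+=\mathcal L(\Gamma)$, and $\cA_-$ is a twisted group algebra of $\Gamma$. On either algebra, let $L$ be the multiplier $\phi$ and let $L_\delta=(1-\delta)L$. Set
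\[
D(y)=\Phi(y)-2\inner{y,L_\delta y},\qquad D_\pm(\delta)=\max\{D(y):y\in\cA_\pm,\ y\ge0,\ \norm y_2=1\}.
\]

\begin{proposition}\label{prop:dihedral}
For all sufficiently small $\delta>0$, one has $D_-(\delta)>D_+(\delta)\ge0$.
\end{proposition}

We postpone the proof and first turn this difference of defects into a difference of LSI constants.

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Fix such a $\delta$ and a number $D_0$ with $D_+<D_0<D_-$. Put $\phi'=2(1-\delta)\phi$, and denote its quadratic form by $\cE'$. On $G=\Gamma\times\mathbb Z_N$ define
\[
\psi(g,k)=\phi'(g)+(\log N+D_0)\one_{\{(g,k)\ne e\}}.
\]
This length is conditionally negative, and it is subadditive once $\log N\ge12$.

\smallskip\noindent\textbf{Step 1: $C_\psi\le1$ for large $N$.}
Write a positive unit vector of $\mathcal L(G)=\cA_+\otimes\ell_\infty^N$ as $x=m+\rho u$, where $u=u^*$, $\tau(u)=0$, $\norm u_2=1$ and $m^2+\rho^2=1$. Then $\cE_\sN(x)=\rho^2(\cE'(u)+\log N+D_0)$.

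We need a variant of Rothaus' lemma~\cite{Ro}. The function $F(r)=r^2\log r^2$ satisfies $F(m)\le0$ and $F''(r)=4\log r+6$. Taylor's formula at $m$ gives
\[
\Phi(x)\le\rho^2\int_0^1(1-v)\,\tau\bigl(u^2(4\log(1+v|u|)+6)\bigr)\,dv.
\]
Use $\log(1+r)\le\log r+r^{-1/2}$ and $\int_0^1(1-v)(4\log v+6)\,dv=0$ to obtain
\begin{equation}\label{eq:rothaus}
\Phi(x)\le\rho^2\bigl(\Phi(u)+6\tau(|u|^{3/2})\bigr).
\end{equation}
If $\Phi(u)\le\log N-6$, this already gives $\Phi(x)\le\cE_\sN(x)$.

Suppose $\Phi(u)>\log N-6$, and let $p=\tau(u^2\one_{\{u^2\le\sqrt N\}})$. Since $u^2\le8N$, we have $\Phi(u)\le\frac p2\log N+(1-p)\log(8N)$. Hence $p\le18/\log N$, and
\[
6\tau(|u|^{3/2})\le6(p^{3/4}+N^{-1/8})\le D_0-D_+
\]
for large $N$, uniformly in $u$. The chain rule for entropy over the $N$ components of $u$, together with \eqref{eq:mod}, gives $\Phi(u)\le\cE'(u)+D_++\log N$. So \eqref{eq:rothaus} again yields $\Phi(x)\le\cE_\sN(x)$.

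\smallskip\noindent\textbf{Step 2: the twisted algebra.}
Let $y\in\cA_-$ attain $D_-$, and let $e_1$ be a minimal projection of $\ell_\infty^N$. In the twisted group algebra $\cA_-\otimes\ell_\infty^N$ of $G$, the positive unit vector $x=y\otimes\sqrt Ne_1$ satisfies
\begin{equation}\label{eq:violation}
\Phi(x)=\cE'(y)+D_-+\log N\ge\cE_\sN(x)+D_--D_0.
\end{equation}
This proves the second assertion of the theorem.

\smallskip\noindent\textbf{Step 3: an untwisted crossed product.}
Let $d$ be even, and choose self-adjoint unitaries $S,T\in M_d(\mathbb C)$ with $(ST)^4=-1$. For instance, amplify two plane reflections whose axes meet at the angle $\pi/8$. Let $s,t$ act by $\operatorname{Ad}S,\operatorname{Ad}T$, and let $\mathbb Z_N$ act trivially. The generator $Ba=\Lambda_d(a-\tau(a)1)$ commutes with this action. By diagonalization and \eqref{eq:ds}, $C_B=1$.

In $M_d(\mathbb C)\rtimes G$, the self-adjoint unitaries $u_sS$ and $u_tT$ commute with $M_d(\mathbb C)$. Their product $u_{st}(ST)^{-1}$ has fourth power $-1$. We thus get a trace-preserving embedding $\iota$ of $\cA_-\otimes\ell_\infty^N$ in the relative commutant of $M_d(\mathbb C)$, and $\iota$ preserves Fourier degrees. For a rank-one projection $P\in M_d(\mathbb C)$, the element $X=\sqrt d\,\iota(x)P$ is a positive unit vector with
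\[
\Phi(X)=\Phi(x)+\log d,\qquad\cE_\sN(X)=\cE_\sN(x),\qquad\cE_{\widehat B}(X)\le\Lambda_d.
\]
Since $\Lambda_d-\log d\to0$, inequality \eqref{eq:violation} gives $\Phi(X)>\cE_A(X)$ for large $d$. Hence $C_A>1=\max\{C_B,C_\psi\}$.
\end{proof}

\subsection{The dihedral estimate}
\begin{proof}[Proof of Proposition~\ref{prop:dihedral}]
The choice $y=1$ shows $D_+\ge0$. We reduce both maximization problems to two real variables and compare the Taylor series, which first differ in degree eight. Write $z=\beta_1s+\beta_2t$ for $\beta\in\mathbb R^2$, and let $\Pi$ be the orthogonal projection onto the span of $s,t$.

\smallskip\noindent\textbf{Step 1: maximizers in $\cA_+$ tend to $1$ as $\delta\to0$.}
By compactness, it suffices to show that $1$ is the only maximizer for $\delta=0$. Proposition~\ref{prop:cox} gives
\[
\Phi(y)\le2\sum_g|g|\,|\widehat y(g)|^2\le2\inner{y,Ly},\qquad y\in\cA_+.
\]
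So $D_+(0)=0$. As $\phi(g)>|g|$ for $|g|\ge2$, a maximizer has the form $y=\alpha+z$ with $0<\alpha\le1$. It maximizes the $C^1$ function $D$ over all self-adjoint elements, and hence $y\log y=Ly=z$. The spectrum of $z$ is symmetric, because $(s,t)\mapsto(-s,-t)$ defines an automorphism. If it contained some $r>0$, then
\[
2r=\int_{\alpha-r}^{\alpha+r}(1+\log v)\,dv<2r(1+\log\alpha)\le2r.
\]
Thus $z=0$.

\smallskip\noindent\textbf{Step 2: Lyapunov--Schmidt reduction.}
On the positive invertible elements of $\cA_\pm$, consider
\[
J(x)=\tau(x^2\log x)+\tfrac12(1-\norm x_2^2)-\inner{x,L_\delta x},\qquad\nabla J(x)=2(x\log x-L_\delta x).
\]
For $\norm y_2=1$ we have $J(\rho y)=\frac12+\frac12\rho^2(\log\rho^2+D(y)-1)$. Consequently, a critical point $\rho y$ has
\begin{equation}\label{eq:critical}
\rho=e^{-D(y)/2},\qquad J(\rho y)=\tfrac12\bigl(1-e^{-D(y)}\bigr).
\end{equation}
Conversely, every invertible maximizer $y$ of $D$ on the unit sphere gives a critical point with this value of $\rho$.

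At $x=1$ and $\delta=0$, the derivative of $\nabla J$ is $2(1-L)$, whose kernel is the range of $\Pi$. By the implicit function theorem, the equations $\Pi x=z$ and $(1-\Pi)\nabla J(x)=0$ have a unique self-adjoint solution $x_\pm(\beta,\delta)$ near $1$, analytic for small $(\beta,\delta)$. Put $R_\pm=J(x_\pm)$. Then
\begin{equation}\label{eq:gradient}
\partial_{\beta_1}R_\pm=\tau(s\nabla J(x_\pm)),\qquad\partial_{\beta_2}R_\pm=\tau(t\nabla J(x_\pm)).
\end{equation}
So critical points of $R_\pm$ correspond to critical points of $J$ near $1$.

We have $x_\pm=1+z+\frac12(L_\delta-1)^{-1}z^2+O(|\beta|^3)$ and $z^2=|\beta|^2+\beta_1\beta_2(st+ts)$. Also
\[
J(1+u)=\inner{u,(1-L_\delta)u}+\tfrac13\tau(u^3)-\tfrac1{12}\tau(u^4)+O(\norm u^5).
\]
Substitution gives
\[
R_\pm=\delta|\beta|^2-\tfrac13|\beta|^4+\tfrac1{12}\beta_1^2\beta_2^2+O(\delta|\beta|^4+|\beta|^5).
\]
Maximize $R_\pm$ over a fixed small closed disc. As $\delta\downarrow0$, the maximum points satisfy $|\beta|=O(\sqrt\delta)$, so they are interior. Rescaling $\beta$ by $\sqrt\delta$ shows that they satisfy
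\begin{equation}\label{eq:location}
\beta_1^2/\delta\to\tfrac45,\qquad\beta_2^2/\delta\to\tfrac45.
\end{equation}
By Step~1 and \eqref{eq:critical}, for small $\delta>0$,
\[
\tfrac12(1-e^{-D_+})\le\max R_+,\qquad\max R_-\le\tfrac12(1-e^{-D_-}).
\]
It remains to prove $\max R_->\max R_+$.

\smallskip\noindent\textbf{Step 3: the term of degree eight.}
Work in the group algebra of $\mathbb Z_2*\mathbb Z_2=\langle s,t\rangle$, with quotient maps $\pi_\pm$ onto $\cA_\pm$. Let $L$ multiply reduced words of length $k\le7$ by $\phi_k$. On words of length at most six, $\pi_\pm$ commute with $L$ and $\Pi$.

Put $x_1=z$. For $2\le k\le7$, let $F_k$ be the part of degree $k$ in $\beta$ of the formal series $(1+u)\log(1+u)-u$, where $u=x_1+\dots+x_{k-1}$. For $2\le k\le6$, let $x_k=(L_\delta-1)^{-1}(1-\Pi)F_k$. Both $F_k$ and $x_k$ involve only words of length at most $k$. By induction, $\pi_\pm x_k$ is the Taylor term of degree $k$ of $x_\pm$ for $k\le6$. By \eqref{eq:gradient}, the term of degree $k$ of $\partial_{\beta_1}R_\pm$ is $2\tau(s\,\pi_\pm F_k)$ for $2\le k\le7$.

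Only two words of length at most seven contribute to this trace. The word $s$ contributes equally for both signs, while $\pi_\pm(tststst)=\pm s$. Modulo words of length less than $k$, we have $x_k=c_kz^k$ and $F_k=f_kz^k$, with scalars depending continuously on $\delta$. The coefficient of $tststst$ in $z^7$ is $\beta_1^3\beta_2^4$. Thus $\partial_{\beta_1}(R_+-R_-)=4f_7\beta_1^3\beta_2^4+O(|\beta|^8)$, and symmetrically for $\beta_2$. Hence, uniformly for small $\delta$,
\begin{equation}\label{eq:difference}
R_+-R_-=f_7\,\beta_1^4\beta_2^4+O(|\beta|^9).
\end{equation}

We compute $f_7$ at $\delta=0$. Let $b(X)=1+\sum_{k=1}^6c_kX^k$ and $p=b\log b$. The coefficient of $X^k$ in $p$ is $\phi_kc_k$ for $1\le k\le6$, and $f_7$ for $k=7$. Comparing coefficients in $bp'-b'p=bb'$ gives
\[
f_k=\frac12\sum_{\substack{i+j=k\\i,j\ge1}}\Bigl(1-\frac{(i-j)(\phi_i-\phi_j)}k\Bigr)c_ic_j,\qquad2\le k\le7.
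\]
With $c_1=1$ and $c_k=f_k/(\phi_k-1)$ for $2\le k\le6$, we find successively
\[
c_2=\frac14,\quad c_3=\frac1{48},\quad c_4=\frac1{480},\quad c_5=-\frac1{3840},\quad c_6=\frac1{3072},
\]
and then
\[
f_7=\frac{-3c_6+c_2c_5+6c_3c_4}7=-\frac1{8960}.
\]
At a maximum point of $R_+$, relations \eqref{eq:location} and \eqref{eq:difference} now give
\[
R_--R_+=\frac1{8960}\Bigl(\frac{4\delta}5\Bigr)^4+o(\delta^4),
\]
which is positive for small $\delta>0$.
\end{proof}

\end{document}
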